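# Perfect colorings of infinite grids: periodicity and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coloring of a graph is perfect, with quotient matrix $S$, if each node of color $i$ is adjacent to exactly $S_{ij}$ nodes of color $j$. By a theorem of Puzynina, every quotient matrix that occurs on the square grid occurs for a periodic coloring. We prove the same for the cubic grid and for all connected finite-degree Cayley graphs of $\mathbb Z^2$, so the quotient matrices of these graphs can be recognized by an algorithm. For the grid of any fixed dimension $d\ge20$, we construct quotient matrices that occur only for non-periodic colorings, and we prove that the recognition problem is undecidable. For $d\ge 56$, both statements hold for coverings of finite simple graphs.

## 1. Introduction

This paper addresses two basic questions on perfect colorings of the $d$-dimensional grid $G(\mathbb Z^d)$. Can one tell which matrices are their quotient matrices? Is it enough to look at periodic colorings? We show that both answers are positive for $d=3$ and negative for $d\ge20$.

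Perfect colorings, also known as equitable partitions, include perfect codes, completely regular codes, and graph coverings. The defining condition only counts the colors around a node and ignores the directions in which they lie. This distinguishes it from the matching rules of Wang tiles, whose tiling problem is undecidable [3].

Most preceding work concerns the plane. Puzynina proved that a perfect coloring of the square grid [16], or of the triangular or hexagonal grid [17], can be replaced by a periodic one with the same quotient matrix. Krotov [13] showed that a covering by the square grid is an orbit coloring unless it has a binary diagonal, and he classified the bipartite perfect colorings with twin colors. Herva and Kari [11] treated general neighborhoods in $\mathbb Z^2$ and obtained periodicity and decidability under additional conditions on the neighborhood and the matrix. In higher dimensions, there are results on completely regular codes [2, 14]. To our knowledge, neither of the two questions had been answered for any $d\ge3$.

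The same questions have been studied for tilings by translates of one tile. Periodic solutions suffice in $\mathbb Z^2$ [4, 7], also for multiple tilings [10]. Greenfeld and Tao proved aperiodicity and undecidability in large dimensions [8, 9], and both are now known in dimension three [15, 5]. These constructions store the instance in the shape of the tile. In our problem the shape is the fixed set of $2d$ neighbors, and only the matrix can vary.

The *nodes* of $G(\mathbb Z^d)$ are the elements of $\mathbb Z^d$; two nodes are adjacent if they differ by a standard basis vector. Let $S$ be an $n\times n$ matrix. A map $\mathcal F$ from the nodes of a graph onto a set of $n$ colors is a *perfect coloring* with *quotient matrix* $S$ if each node of color $i$ is adjacent to exactly $S_{ij}$ nodes of color $j$. When $S$ is the adjacency matrix of a simple graph, $\mathcal F$ is a *covering* of that graph. A function on $\mathbb Z^d$ is *periodic* if it is invariant under a subgroup of finite index.

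The results are stated in Section 2 and proved in Sections 3 and 4, which are independent of each other. Section 5 discusses the dimensions that remain open.

## 2. Main results

**Theorem 1.** *Let $G$ be the cubic grid $G(\mathbb Z^3)$ or a connected Cayley graph of $\mathbb Z^2$ of finite degree. If $G$ has a perfect coloring with quotient matrix $S$, then it has a periodic perfect coloring with quotient matrix $S$.*

**Theorem 2.** *Let $d\ge20$. From a finite set $\mathcal T$ of Wang tiles, one can compute a matrix $S$ such that*

(a) *$G(\mathbb Z^d)$ has a perfect coloring with quotient matrix $S$ if and only if $\mathcal T$ tiles the plane;*

(b) *no perfect coloring of $G(\mathbb Z^d)$ with quotient matrix $S$ is periodic.*

*If $d\ge56$, then $S$ can be chosen to be the adjacency matrix of a simple graph.*

**Corollary 3.** *The existence of a perfect coloring with a given quotient matrix is decidable for the graphs of Theorem 1, and undecidable for $G(\mathbb Z^d)$ with any fixed $d\ge20$. For any fixed $d\ge56$, it is undecidable whether $G(\mathbb Z^d)$ covers a given finite simple graph.*

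*Proof.* The negative statements follow from Berger's theorem [3] that no algorithm decides whether a set of Wang tiles tiles the plane.

For the positive statement, note that a quotient matrix of a connected graph is irreducible, and that for irreducible $S$ surjectivity follows from the counting conditions. Search in parallel for a periodic coloring and for a finite ball on which the counting conditions cannot be met. By Theorem 1 and compactness, one of the searches terminates. ∎

Taking for $\mathcal T$ a single tile that matches itself, we get explicit aperiodic examples.

**Corollary 4.** *For every $d\ge56$, some finite simple graph is covered by $G(\mathbb Z^d)$ but not by any Cartesian product of $d$ finite cycles.*

An orbit coloring with finitely many colors is periodic. Hence no operation that preserves the quotient matrix, such as the shifting of diagonals in [13, 16], can turn these coverings into orbit colorings.

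**Remark 5.** Indexing the cells of a Wang tiling by two $p$-adic valuations is an idea of Aanderaa and Lewis [1], developed by Greenfeld and Tao [9]. We enforce such a structure with only three sequences and then express it by counting neighbors in a fixed dimension.

The proof of Theorem 1 follows the general plan of [4, 7, 10]: a dilation lemma (see also [12, 18]), a decomposition into partially periodic summands that are polynomial modulo $1$, and a pigeonhole argument. The second-moment analysis of irrational coefficients in [7, 10] is replaced here by passing to a limit of dilations (Lemma 17).

## 3. Proof of Theorem 2: from Wang tiles to coverings

We first encode $\mathcal T$ by three sequences subject to one ternary relation, and then by binary functions on $\mathbb Z^8$. The other coordinates of the grid serve to compare these functions, three at a time.

### I. Three sequences

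Let $p\in\{5,7\}$, and let $U_p$ be the group of units modulo $p^2$. For a nonzero $p$-adic integer $\xi=p^v\xi'$, where $\xi'$ is a unit, put $v_p(\xi)=v$ and $\operatorname{dig}_p(\xi)=\xi'\bmod p^2$. The residue $\xi'\bmod p$ is the *leading digit* of $\xi$. A triple $(a_1,a_2,a_3)\in U_p^3$ is

- *flat* if $a_1+a_2+a_3=0$;
- *admissible* if it is flat or $a_i+a_j\in\{0,-pa_k\}$ for some ordering $(i,j,k)$ of $(1,2,3)$;
- a *step* if $a_1+a_2$ is a nonzero multiple of $p$ and $a_3\not\equiv\pm a_1\pmod p$.

If nonzero $\xi_1,\xi_2,\xi_3$ have zero sum, then their two smallest valuations coincide. It follows that the triple $(\operatorname{dig}_p\xi_i)_i$ is admissible. It is flat exactly when all three valuations coincide. It is a step exactly when $v_p(\xi_1)=v_p(\xi_2)=v_p(\xi_3)-1$ and the leading digit of $\xi_3$ is not $\pm$ that of $\xi_1$.

**Lemma 6.** *Let $a_1,a_2,a_3:\mathbb Z\to U_p$ satisfy $a_i(m)=m\bmod p^2$ for $p\nmid m$. Assume that $(a_1(m_1),a_2(m_2),a_3(m_3))$ is admissible whenever $m_1+m_2+m_3=0$. Then there are $p$-adic integers $\rho_1,\rho_2,\rho_3$ with zero sum and $\lambda_0,\lambda_1,\ldots\in U_p$, all congruent to $1$ modulo $p$, such that*
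$$a_i(m)=\lambda_{v_p(m-\rho_i)}\operatorname{dig}_p(m-\rho_i)\qquad\text{for all }m\ne\rho_i .$$

*Proof.* We construct, by induction on $v$, integers $\rho_{i,v}$ with $\sum_i\rho_{i,v}=0$ and units $\lambda_v\equiv1\pmod p$ such that
$$a_i(\rho_{i,v}+p^vy)=\lambda_vy\quad\text{for } p\nmid y,\qquad \rho_{i,v+1}\equiv\rho_{i,v}\pmod{p^{v+2}}.$$
The limits $\rho_i=\lim_v\rho_{i,v}$ are then as required. We start with $\rho_{i,0}=0$ and $\lambda_0=1$.

Let $p\nmid y'$ and $a=a_k(\rho_{k,v}+p^{v+1}y')$. Choose $y\not\equiv0,\pm a\pmod p$. At the positions $\rho_{i,v}+p^vy$ and $\rho_{j,v}-p^v(y+py')$, the other two sequences have values with sum $-py'\neq0$. Neither of these values is congruent to $-a$ modulo $p$. Admissibility therefore gives $a\equiv y'\pmod p$. So, for all $k$ and $p\nmid y$, we can write
$$a_k(\rho_{k,v}+p^{v+1}y)=y+p\,c_k(y),\qquad c_k(y)\in\mathbb F_p .$$

If $y_1,y_2,y_3$ are prime to $p$ and have zero sum, then no two of the corresponding values add up to a multiple of $p$. The triple is therefore flat, and $c_1(y_1)+c_2(y_2)+c_3(y_3)=0$. Comparing two such triples with a common entry, we get, for $i\ne j$,
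$$c_i(y+h)-c_i(y)=c_j(y'+h)-c_j(y')\tag{1}$$
whenever $y$, $y+h$, $y'$, $y'+h$, $y+y'+h$ are prime to $p$.

Take $h=1$. Since $p\ge5$, any two pairs $(i,y)$ with $y\not\equiv0,-1$ can be compared in (1) with a common pair $(j,y')$. So all the differences $c_i(y+1)-c_i(y)$, $y\not\equiv0,-1$, have the same value $\gamma$. Taking $h=2$ and $y'=1$, we get $c_i(y+2)-c_i(y)=2\gamma$ for $y\equiv-1$.

Thus $c_i(y)=\gamma y+\gamma_i$ with $\gamma_1+\gamma_2+\gamma_3=0$. Represent the $\gamma_i$ by integers with zero sum, and put $\lambda_{v+1}=1+p\gamma$ and $\rho_{i,v+1}=\rho_{i,v}-p^{v+2}\gamma_i$. ∎

Note that $1225=5^2\cdot7^2$. Let $B$ be the set of all symbols
$$b=(\operatorname{res}b,\ a^{(5)},\ a^{(7)},\ \tau)\in(\mathbb Z/1225\mathbb Z)\times U_5\times U_7\times\mathcal T$$
such that $a^{(p)}\equiv\operatorname{res}b\pmod{p^2}$ whenever $p\nmid\operatorname{res}b$. Let $R\subseteq B^3$ consist of the triples that satisfy the following conditions:

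- the residues have zero sum, and the $U_5$-triple and the $U_7$-triple are admissible;
- if both triples are flat, then $\tau_1=\tau_2=\tau_3$;
- if the $U_5$-triple is a step and the $U_7$-triple is flat, then $\tau_3$ fits to the right of $\tau_1$;
- if the $U_7$-triple is a step and the $U_5$-triple is flat, then $\tau_3$ fits above $\tau_1$.

A *solution* is a triple of sequences $b_1,b_2,b_3:\mathbb Z\to B$ such that $\operatorname{res}b_i(m)=m\bmod1225$ and
$$(b_1(m_1),b_2(m_2),b_3(m_3))\in R\quad\text{whenever } m_1+m_2+m_3=0 .$$

**Proposition 7.** *A solution exists if and only if $\mathcal T$ tiles the plane. In every solution, $b_1$ is non-periodic.*

*Proof.* Let $W:\mathbb Z^2\to\mathcal T$ be a tiling, and let $(\rho_1,\rho_2,\rho_3)=\frac{1225}3(1,1,-2)$. For integer $m$, the number $\xi=m-\rho_i$ is a nonzero $5$-adic and $7$-adic integer. By the observations preceding Lemma 6,
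$$b_i(m)=\big(m\bmod1225,\ \operatorname{dig}_5\xi,\ \operatorname{dig}_7\xi,\ W(v_5(\xi),v_7(\xi))\big)$$
is a solution.

Conversely, take a solution, and let $\rho_i^{(p)}$ be given by Lemma 6. The *type* of a position $m$ in $b_i$ is the pair of valuations of $m-\rho_i^{(5)}$ and $m-\rho_i^{(7)}$. Its *leading digits* are those of these two numbers. By the Chinese remainder theorem, every finite type occurs in each sequence with any prescribed leading digits. The factors $\lambda_v$ in Lemma 6 take flat triples to flat triples and steps to steps.

Let $m,m'$ be positions of the same finite type in $b_i$, and let $j\ne i$. Choose a position $m''$ of this type in $b_j$ whose leading digit, for each prime, is opposite to neither that of $m$ nor that of $m'$. The zero-sum triples containing $m,m''$ and $m',m''$ are flat for both primes. So $m,m',m''$ carry the same tile. Hence all positions of type $(k,l)$, in all three sequences, carry one tile $W(k,l)$.

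Now choose $m_1$ of type $(k,l)$ and $m_3$ of type $(k+1,l)$. With suitable leading digits, the triple $(m_1,-m_1-m_3,m_3)$ gives a step for $5$ and is flat for $7$. So $W(k+1,l)$ fits to the right of $W(k,l)$. In the same way, $W(k,l+1)$ fits above $W(k,l)$. Thus $\mathcal T$ tiles a quadrant and, by compactness, the plane.

Finally, let $P$ be a positive integer, and choose $m$ with $v_5(m-\rho_1^{(5)})=v_5(P)$. Four of the positions $m,m+P,\ldots,m+4P$ have this valuation, and their leading $5$-adic digits are distinct. So $P$ is not a period of $b_1$. ∎

### II. Patterns and regular functions

We use the standard reduction of satisfiability to $3$-colorability [6]. For a Boolean formula, it constructs a graph with two adjacent vertices $\top,\bot$ and, among other vertices, one vertex for each variable. A $3$-coloring of these distinguished vertices extends to a proper $3$-coloring if and only if $\top$ and $\bot$ have different colors, every variable has the color of $\top$ (true) or of $\bot$ (false), and the formula is satisfied.

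Let $\Gamma$ be this graph for the variables $v_{i,b}$, where $i\in\{1,2,3\}$ and $b\in B$, and the formula "for each $i$ exactly one $v_{i,b}$ is true, and the three selected symbols form a triple from $R$". Put $V_i=\{\top\}\cup\{v_{i,b}:b\in B\}$.

For each $b\in B$ we introduce two more letters, $\alpha_b$ and $\beta_b$. These letters and the vertices of $\Gamma$ are called *signals*. Put $\varepsilon_b(\sigma)=0$ if $\sigma+\operatorname{res}b\equiv0\pmod{1225}$, and $\varepsilon_b(\sigma)=1$ otherwise.

Let $\mathbb F_4=\{0,1,\omega,\omega^2\}$. A *pattern* is a function $\varphi(m_1,m_2)$ from $\mathbb Z^2$ to $\mathbb F_4^*$.

**Claim 8.** *If a solution exists, then the signals $v$ can be given patterns $\varphi_v$ with the following properties, where all inequalities hold at every point.*

(P1) *$\varphi_v\ne\varphi_{v'}$ for every edge $vv'$ of $\Gamma$.*

(P2) *For $v$ in $V_1$, $V_2$, or $V_3$, the pattern $\varphi_v$ depends only on $m_1$, $m_2$, or $m_1+m_2$, respectively.*

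(P3) *$\varphi_{\alpha_b}\ne\varphi_\bot$, $\ \varphi_{\beta_b}\ne\varphi_\bot$, $\ \varphi_{\alpha_b}\ne\varphi_{v_{3,b}}$, and $\varphi_{\beta_b}=\varphi_{\alpha_b}+\varepsilon_b(m_1+m_2)\,\varphi_{v_{3,b}}$.*

*Proof.* For each $(m_1,m_2)$, take a proper coloring of $\Gamma$ by $\mathbb F_4^*$ that gives $\top,\bot$ the colors $1,\omega$ and selects $b_1(m_1)$, $b_2(m_2)$, $b_3(-m_1-m_2)$. Then (P1) and (P2) hold.

Give $\alpha_b$ a color different from those of $\bot$ and $v_{3,b}$, and define the color of $\beta_b$ by the equation in (P3). If $\varepsilon_b=0$, it equals the color of $\alpha_b$. If $\varepsilon_b=1$, then $v_{3,b}$ is false, and $\beta_b$ gets the color different from those of $\alpha_b$ and $\bot$. ∎

Index the coordinates of $\mathbb Z^8$ by $I=\{1,2\}\times\mathbb F_4$. The sets $I_j=\{j\}\times\mathbb F_4$ are the *halves* of $I$. For $x\in\mathbb Z^8$, put
$$m_j(x)=\sum_{a\in I_j}x_a,\qquad s(x)=m_1(x)+m_2(x),\qquad\kappa(x)=\sum_{(j,k)\in I}x_{(j,k)}\,k\in\mathbb F_4 .$$

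Let $g$ map $\mathbb Z^8$ to a vector space over $\mathbb F_2$. Its *upper increments* at $x$ are the eight vectors $g(x+e_a)+g(x)$, and its *lower increments* are the eight vectors $g(x-e_a)+g(x)$. We call $g$ *$D$-regular* if, at every $x$, each of these two multisets equals $D$. A binary function has *weight* $w$ if it is $D$-regular and $D$ contains exactly $w$ ones.

We use two kinds of binary functions. The *references* are the linear functions
$$r_a=x_a\bmod2\quad(a\in I),\qquad t=m_1\bmod 2,\qquad w_k=t+r_{(1,k)}+r_{(2,k)}\quad(k\in\mathbb F_4).$$
A pattern $\varphi$ defines the function
$$z_\varphi(x)=\operatorname{Tr}\big(\varphi(m_1(x),m_2(x))\,\kappa(x)\big),$$
where $\operatorname{Tr}:\mathbb F_4\to\mathbb F_2$ is the trace.

**Claim 9.** *The following statements hold for the upper and for the lower increments at every node.*

(a) *If $\varphi\ne\psi$ everywhere, then on each half the increments of $(z_\varphi,z_\psi)$ run through $\mathbb F_2^2$. In particular, $(z_\varphi,z_\psi,t)$ is $\mathbb F_2^3$-regular. This remains true if arbitrary functions of $s$ are added to $z_\varphi$ and $z_\psi$.*

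(b) *If $\varphi$ depends only on $m_1$ (only on $m_2$), then $z_\varphi$ has zero increment in the direction $(2,0)$ (respectively, $(1,0)$). If $\varphi$ depends only on $m_1+m_2$, then $z_\varphi$ has equal increments in the directions $(1,k)$ and $(2,k)$.*

*Proof.* Fix $x$, $j$, and a sign. The four nodes $x\pm e_{(j,k)}$ have the same pair $\mathbf m=(m_1,m_2)$, and
$$z_\varphi(x\pm e_{(j,k)})=\operatorname{Tr}\big(\varphi(\mathbf m)(\kappa(x)+k)\big).$$
This gives (b). For (a), note that distinct nonzero elements of $\mathbb F_4$ form a basis over $\mathbb F_2$, so $k\mapsto(\operatorname{Tr}(\varphi(\mathbf m)k),\operatorname{Tr}(\psi(\mathbf m)k))$ is a bijection. ∎

### III. The quotient matrix

Number the references and the vertices of $\Gamma$ by distinct positive integers, and identify them with their numbers. A *test* is an ordered pair of one of the following kinds:

- (T1) two different references;
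- (T2) two adjacent vertices of $\Gamma$;
- (T3) $(v,r_{(2,0)})$ with $v\in V_1$, or $(v,r_{(1,0)})$ with $v\in V_2$;
- (T4) $(v,w_k)$ with $v\in V_3$ and $k\in\mathbb F_4$.

Let $N$ be a multiple of $1225$ that exceeds all the numbers just assigned and also the number of tests plus $|B|$. We identify $Z_N=\mathbb Z/N\mathbb Z$ with $\{0,\ldots,N-1\}$.

The elements $u=(u_1,u_2,u_3)$ of the cube $Z_N^3$ are called *cells*. Its axis-parallel *lines* of directions $1$, $2$, $3$ are called *rows*, *columns*, and *pillars*. A *layer* is a plane $u_3=\mathrm{const}$. Within a layer, row $i$ is given by $u_2=i$ and column $j$ by $u_1=j$. A pillar is specified by $(u_1,u_2)$.

Allot a separate nonzero layer to each test and to each $b\in B$. We give every line a *name* as follows.

- If $i$ is a reference or a vertex of $\Gamma$, then the pillar $(i,i)$ is named $i$.
- In the layer of a test $(i,j)$, row $i$ is named $i$ and column $j$ is named $j$. If the test is of kind (T4), then the pillar $(j,i)$ through their common cell is named $0$.
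- In the layer of $b$, row $\bot$ and column $\bot$ are named $\bot$, row $v_{3,b}$ is named $\alpha_b$, and column $v_{3,b}$ is named $\beta_b$. The common cell of the last two lines is the *switch* of $b$.
- All other lines are named $t$.

If the row or the column through a cell is named $t$, then the cell meets at most one name other than $t$ and $0$. There is at most one other cell in the layer of a test, and there are four in the layer of $b$. Hence every cell belongs to one of the following classes. The last column will be used in a moment; in it, $\varphi$ is the pattern of the signal at the cell, and $z_1,z_\omega$ correspond to constant patterns.

| Class | Names of the three lines | Supplement |
|---|---|---|
| 1 | references or $0$, with $t$ among them | $(z_1,z_\omega)$ |
| 2 | a signal; $t$; the same signal, $t$, or $0$ | $(z_{\omega\varphi},0)$ |
| 3 | the pair of a test (T3); $t$ | $(z_{\omega\varphi},0)$ |
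| 4 | the pair of a test (T2), or $\alpha_b,\bot$, or $\bot,\beta_b$; $t$ | $(0,0)$ |
| 5 | the pair of a test (T4); $0$ | $(z_{\omega\varphi},0)$ |
| 6 | $\bot,\bot,\bot$ | $(z_{\omega\varphi},t)$ |
| 7 | $\alpha_b,\beta_b,v_{3,b}$ (a switch) | $(t,0)$ |

Suppose that the signals have patterns satisfying (P1)–(P3). Put on each line the function that corresponds to its name: the reference itself, $0$, or $z_{\varphi_v}$. For a cell $u$, let $g_u:\mathbb Z^8\to\mathbb F_2^5$ consist of the functions on its row, column, and pillar, in this order, followed by the supplement.

If $u$ is the switch of $b$, let $L_{u,\sigma}$ be the linear involution of $\mathbb F_2^5$ that replaces $\xi_2$ by $\xi_1+\xi_2+\varepsilon_b(\sigma)\xi_3$. For all other cells, $L_{u,\sigma}$ is the identity.

**Claim 10.** *The function $x\mapsto L_{u,s(x)}g_u(x)$ is $D_u$-regular, where $D_u$ is a set of eight distinct vectors determined by the three names at $u$.*

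*Proof.* In class 1, the function is linear, and $(z_1,z_\omega,t)$ separates the eight directions.

In classes 2, 4, and 6, three of the coordinates are $\mathbb F_2^3$-regular by Claim 9(a). Each of the other two is zero or repeats one of them.

In class 3, $(z_\varphi,z_{\omega\varphi},t)$ is $\mathbb F_2^3$-regular. By Claim 9(b), the only direction in which the reference of the test changes is the one with increment $(0,0,0)$ for $r_{(2,0)}$, or $(0,0,1)$ for $r_{(1,0)}$.

In class 5, for each $k'$, the pair $(z_\varphi,z_{\omega\varphi})$ has equal increments in the directions $(1,k')$ and $(2,k')$, while $w_k$ changes in exactly one of them. So $(z_\varphi,z_{\omega\varphi},w_k)$ is $\mathbb F_2^3$-regular.

In class 7, the function equals $(z_{\varphi_{\alpha_b}},0,z_{\varphi_{v_{3,b}}},t,0)$ by (P3), and Claim 9(a) applies. ∎

This proof describes each $D_u$ explicitly in terms of the names. We take that description as the definition of $D_u$, whether or not suitable patterns exist.

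We treat two variants simultaneously.

- In the first, $\Xi=\mathbb F_2^5$.
- In the second, $\Xi=\mathbb F_2^3$ and the last two coordinates are deleted everywhere, so that $D_u$ becomes a multiset of size eight.

Put $\Xi_j=\{h\in\Xi:h_j=0\}$ for $j=1,2,3$, and
$$d_0=8+|\Xi_1|+|\Xi_2|+|\Xi_3| .$$
Thus $d_0=56$ in the first variant and $d_0=20$ in the second.

The colors are the triples $(\sigma,u,\xi)\in Z_N\times Z_N^3\times\Xi$. The matrix $S$ prescribes the following multiset of $2d_0$ colors for the neighbors of a node of color $(\sigma,u,\xi)$:
$$\big(\sigma\pm1,\ u,\ L_{u,\sigma\pm1}(L_{u,\sigma}\xi+\delta)\big),\qquad\delta\in D_u,\tag{2}$$
$$\big(\sigma,\ u\pm e_j,\ \xi+h\big),\qquad j\in\{1,2,3\},\ h\in\Xi_j.\tag{3}$$
The matrix is symmetric and has zero diagonal. In the first variant the listed colors are distinct, so $S$ is the adjacency matrix of a simple graph.

### IV. From a solution to a perfect coloring

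**Proposition 11.** *If a solution exists, then $G(\mathbb Z^{d_0})$ has a perfect coloring with quotient matrix $S$.*

*Proof.* Take the patterns from Claim 8 and the corresponding functions $g_u$. Write a node as $(x,y^1,y^2,y^3)$, where $x\in\mathbb Z^8$ and the coordinates of $y^j$ are indexed by $\Xi_j$. Put
$$u_j=\sum_{h\in\Xi_j}y^j_h\bmod N,\qquad\eta^j=\sum_{h\in\Xi_j}y^j_h\,h\in\Xi_j,\qquad\eta=\eta^1+\eta^2+\eta^3 .$$
Define
$$\mathcal F(x,y)=\big(s(x)\bmod N,\ u,\ \xi\big),\qquad \xi=g_u(x)+\eta+c .$$
Here the correction $c\in\Xi$ has

- $c_1=\varepsilon_b(s(x))\,\eta^2_3$ if the row through $u$ is named $\alpha_b$;
- $c_2=\varepsilon_b(s(x))\,\eta^1_3$ if the column through $u$ is named $\beta_b$;
- all other coordinates equal to zero.

First, fix $j$ and a sign, and change one coordinate $y^j_h$ by $\pm1$. The cell moves along its line of direction $j$. The coordinate $\xi_j$ does not change, because $h_j=0$ and $c_j$ does not involve $\eta^j$. As a function of $h$, the new value of $\xi$ is $\mathrm{const}+h+h_3c'$, where $c'$ is a fixed vector with $c'_3=0$. This function is injective, so it takes each value in $\xi+\Xi_j$ once. We obtain (3).

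Next, fix $y$. To obtain (2), we must show that $L_{u,s(x)}\xi$ is $D_u$-regular as a function of $x$. Suppose that $u$ is not a switch. The constant $\eta$ does not affect increments. The correction can be nonzero only in classes 2 and 4, where it adds a function of $s$ to the one coordinate named $\alpha_b$ or $\beta_b$. By Claim 9(a), this preserves $D_u$-regularity.

Suppose that $u$ is the switch of $b$. By (P3), the second coordinate of $L_{u,s(x)}\xi$ equals
$$\eta_1+\eta_2+\varepsilon_b(s(x))\,(\eta^2_3+\eta^1_3+\eta_3)=\eta_1+\eta_2,$$
because $\eta^3_3=0$. So it is constant. The other coordinates are again covered by Claim 9(a).

Finally, every color can be reached from every other one by the moves (2) and (3). Hence $\mathcal F$ is surjective. ∎

### V. From a perfect coloring to a solution

Let $\mathcal F$ be an arbitrary perfect coloring of $G(\mathbb Z^{d_0})$ with quotient matrix $S$.

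**Claim 12.** *After an automorphism of the grid, the components $\sigma$ and $u$ of $\mathcal F$ are the same as in the proof of Proposition 11.*

*Proof.* Along an edge, exactly one of $\sigma,u_1,u_2,u_3$ changes, and it changes by $\pm1$. Since $N>4$, the changes around a unit square add up to zero over the integers. So $(\sigma,u)$ lifts to a map $\Phi:\mathbb Z^{d_0}\to\mathbb Z^4$.

By (2) and (3), each coordinate of $\Phi$ is harmonic. Its difference along a basis vector is harmonic and takes finitely many values, so it is constant by the maximum principle. Thus $\Phi$ is affine.

By (2) and (3) again, eight basis vectors change $\sigma$, and $|\Xi_j|$ basis vectors change $u_j$. It remains to permute and reflect the coordinates and to translate. ∎

For $u\in\{0,\ldots,N-1\}^3$, let $y(u)$ have $y^j_0=u_j$ and all other coordinates zero. From now on, $g_u(x)$ denotes the $\Xi$-component of $\mathcal F(x,y(u))$.

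By (3), the $j$th coordinate of $g_u$ is the same for all cells on a line of direction $j$. So every line carries a binary function on $\mathbb Z^8$. By (2), $L_{u,s(x)}g_u(x)$ is $D_u$-regular. In particular, at a cell other than a switch, every sum of functions on its lines has the weight prescribed by $D_u$.

If two lines with the same name meet, then the sum of their functions has weight $0$ and is constant. For each name other than $0$, the lines with this name are connected by such meetings:

- each of $\alpha_b,\beta_b$ names a single line;
- a row or column named by a reference $i\ne t$ or by a vertex $i$ of $\Gamma$ meets the pillar $(i,i)$;
- a row or column named $t$ meets a pillar named $t$ (one with $u_1=0$ or $u_2=0$), and all pillars named $t$ are connected through layer $0$.

So each of these names determines a function up to an additive constant. We denote these functions by $r_a$, $t$, $w_k$, and, for a signal $v$, by $z_v$. They need not be given by the formulas of Subsection II.

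Each $r_a$ has weight $1$, and $r_a+r_{a'}$ has weight $2$ for $a\ne a'$. Therefore exactly one $r_a$ changes along each edge of $G(\mathbb Z^8)$; we call $a$ the *label* of the edge. At each node, every label occurs once among the upper edges and once among the lower edges.

Let $\theta_ax$ be the upper neighbor of $x$ along the edge with label $a$. Then $\theta_a$ is a bijection of $\mathbb Z^8$ that increases $s$ by $1$. The weights of $t$ and $t+r_a$ show that $t$ changes exactly on the labels from $I_1$. In the same way, $w_k$ changes exactly on the labels from $(I_1\setminus\{(1,k)\})\cup\{(2,k)\}$.

The maps $\theta_a$ need not commute, but they almost do.

**Claim 13.** *For every $x$ and $a$, there is at most one label $a'$ with $\theta_a\theta_{a'}x\ne\theta_{a'}\theta_ax$. For this label, $\theta_a^2x=\theta_{a'}^2x$.*

*Proof.* Let $a'\ne a$, and let $x'$ be the common upper neighbor of $\theta_ax$ and $\theta_{a'}x$. Around a square, each label occurs an even number of times. So either $x'=\theta_a\theta_{a'}x=\theta_{a'}\theta_ax$ or $x'=\theta_a^2x=\theta_{a'}^2x$. Different $a'$ give different $x'$, so the second case occurs at most once. ∎

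For a signal $v$, both $z_v$ and $z_v+t$ have weight $4$. Hence, at every $x$, the function $z_v$ changes on exactly two of the upper edges with labels in $I_1$. In other words, $k\mapsto z_v(\theta_{(1,k)}x)$ takes each value twice. Such a function is determined by any three of its values. It is affine and non-constant, so
$$z_v(\theta_{(1,k)}x)=\mathrm{const}+\operatorname{Tr}(\pi_v(x)\,k)$$
for a unique $\pi_v(x)\in\mathbb F_4^*$. Put $\mu=\theta_{(1,0)}$ and $\nu=\theta_{(2,0)}$.

**Claim 14.** *For every $x\in\mathbb Z^8$, the following statements hold.*

(a) *The map $v\mapsto\pi_v(x)$ is a proper $3$-coloring of $\Gamma$.*

(b) *If $\varepsilon_b(s(x)+1)=1$, then $\pi_{v_{3,b}}(x)=\pi_\bot(x)$.*

(c) *We have $\pi_v(\nu x)=\pi_v(x)$ for $v\in V_1$, $\ \pi_v(\mu x)=\pi_v(x)$ for $v\in V_2$, and $\pi_v(\mu x)=\pi_v(\nu x)$ for $v\in V_3$.*

*Proof.* (a) If $v,v'$ are the signals at a cell of class 4, then $z_v+z_{v'}$ and $z_v+z_{v'}+t$ have weight $4$. So $k\mapsto(z_v+z_{v'})(\theta_{(1,k)}x)$ is not constant, which means that $\pi_v(x)\ne\pi_{v'}(x)$.

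(b) At the switch of $b$, the function $z_{\alpha_b}+z_{\beta_b}+\varepsilon_b(s)z_{v_{3,b}}$ is constant. So $\pi_{\alpha_b}(x)$, $\pi_{\beta_b}(x)$, $\pi_{v_{3,b}}(x)$ have zero sum and hence are the three elements of $\mathbb F_4^*$. By the argument in (a), the first two differ from $\pi_\bot(x)$.

(c) For $v\in V_1$, the function $z_v+r_{(2,0)}$ has weight $5$, so $z_v\circ\nu=z_v$. By Claim 13,
$$z_v(\theta_{(1,k)}\nu x)=z_v(\nu\theta_{(1,k)}x)=z_v(\theta_{(1,k)}x)$$
for at least three values of $k$, which suffices. The case $v\in V_2$ is the same, with $\mu$ in place of $\nu$.

Let $v\in V_3$. Since $z_v+w_k$ has weight $4$, the function $z_v$ changes on exactly two of the four upper edges on which $w_k$ changes. Comparing with $I_1$, we get $z_v\circ\theta_{(1,k)}=z_v\circ\theta_{(2,k)}$ for all $k$.

By Claim 13, there are at most two labels $a$ for which $\theta_a$ fails to commute at $x$ with $\mu$ or with $\nu$. So, for at least three values of $k$, some $a\in\{(1,k),(2,k)\}$ is not among them. For these $k$,
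$$z_v(\theta_{(1,k)}\mu x)=z_v(\theta_a\mu x)=z_v(\mu\theta_ax)=z_v(\nu\theta_ax)=z_v(\theta_a\nu x)=z_v(\theta_{(1,k)}\nu x).\qquad∎$$

*Proof of Theorem 2.* By Claim 14(a), each $x$ selects a triple $(\tilde b_1(x),\tilde b_2(x),\tilde b_3(x))\in R$. By Claim 14(c),
$$\tilde b_1\circ\nu=\tilde b_1,\qquad\tilde b_2\circ\mu=\tilde b_2,\qquad\tilde b_3\circ\mu=\tilde b_3\circ\nu.\tag{4}$$
By Claim 14(b) and the first condition on $R$,
$$\operatorname{res}\tilde b_1(x)+\operatorname{res}\tilde b_2(x)\equiv-\operatorname{res}\tilde b_3(x)\equiv s(x)+1\pmod{1225}.\tag{5}$$

Suppose that $\mu\nu x\ne\nu\mu x$ for some $x$. By Claim 13, $\mu^2x=\nu^2x$. By (4), this node has the same $\tilde b_1$ and $\tilde b_2$ as $x$, while its $s$ is larger by $2$. This contradicts (5). So $\mu$ and $\nu$ commute.

Choose $o\in\mathbb Z^8$ with $s(o)=-1$. By (4), the triple selected at $\mu^{m_1}\nu^{m_2}o$ has the form
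$$\big(b_1(m_1),\ b_2(m_2),\ b_3(-m_1-m_2)\big).$$
By (5), for some integer $c$, the residues of $b_1(m)$, $b_2(m)$, $b_3(m)$ are $m+c$, $m-c$, $m$. Replacing $o$ by $\mu^{-c}\nu^co$, we get a solution. Together with Propositions 7 and 11, this proves (a) for $d=d_0$.

If $\mathcal F$ is periodic, then the labels and $\tilde b_1$ are invariant under some $P\mathbb Z^8$. The map $\mu$ then induces a permutation of the finite set $\mathbb Z^8/P\mathbb Z^8$. So $b_1$ is periodic, contrary to Proposition 7. This proves (b) for $d=d_0$.

For $d>d_0$, append $d-d_0$ components from $Z_N$ to each color. They are unchanged in (2) and (3). For each new component, prescribe two more neighbors, whose colors differ only in this component, by $+1$ and by $-1$. A perfect coloring of $G(\mathbb Z^{d_0})$ extends by recording the new coordinates modulo $N$. Conversely, the proof of Claim 12 shows that, up to an automorphism, the new components are $d-d_0$ coordinates of the grid modulo $N$. Fixing these coordinates gives a perfect coloring of $G(\mathbb Z^{d_0})$ with quotient matrix $S$, which is periodic if the original coloring is. ∎

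## 4. Proof of Theorem 1

Let $d\in\{2,3\}$ be the dimension, and let $E=-E$ be the set of neighbors of $0$ in $G$. We write
$$T^vg(x)=g(x+v),\qquad\Delta_v=T^v-1,\qquad A_r=\sum_{e\in E}T^{re}.$$
Identify the $n$ colors with the standard basis row vectors of $\mathbb R^n$. The given perfect coloring becomes a color-valued function $f$ with
$$A_1f=fS.\tag{6}$$
Since $G$ is connected, $S$ is irreducible. So every color-valued solution of (6) takes all colors in each ball of radius $n$ and is a perfect coloring. Translates and pointwise limits of solutions are solutions.

Fix a Banach limit, that is, a positive shift-invariant linear functional on bounded sequences that extends the usual limit. For a bounded function $g$, let $P_vg(x)$ be the Banach limit of $g(x+jv)$, $j=1,2,\ldots$. The operator $P_v$ is positive and commutes with translations. It projects onto the bounded functions with period $v$.

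**Lemma 15.** *There is $M$ such that $A_rf=fS$ for all positive $r\equiv1\pmod M$. In particular, $x\mapsto f(rx)$ satisfies (6) for these $r$.*

*Proof.* Suppose that $A_rf=fS_r$ for an integer matrix $S_r$, and let $p>|E|$ be a prime. Then
$$A_{rp}f\equiv A_r^pf=fS_r^p\pmod p .$$
The entries of $A_{rp}f$ lie between $0$ and $|E|$, so $A_{rp}f(x)$ is determined by $f(x)$. By induction, for every $r$ prime to $K=|E|!$ we have $A_rf=fS_r$, where $S_r$ belongs to a finite set of matrices.

Thus these operators $A_r$ preserve the span of the coordinates of $f$. They commute, and they are self-adjoint with respect to the inner product defined by a translation-invariant mean on $\mathbb Z^d$. This product is positive definite on the span, since each color occurs in each ball of radius $n$. So the span has a basis of common eigenfunctions.

Let $\psi$ be one of them, with eigenvalues $\lambda_r$. The Laurent polynomials $A_r-\lambda_r$ annihilate $\psi$ and hence generate a proper ideal. By the Nullstellensatz, there is $\zeta\in(\mathbb C^*)^d$ with $\lambda_r=\sum_{e\in E}\zeta^{re}$ for all these $r$.

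So the sequence $\lambda_{1+Kj}$, $j\ge0$, satisfies a linear recurrence with nonzero characteristic roots. It takes finitely many values and is therefore purely periodic. A common period for all $\psi$ in the basis gives $M$. ∎

Below, $M$ is repeatedly replaced by a multiple of itself.

**Lemma 16.** *We have $f=g_1+\cdots+g_q$, where each $g_i$ is bounded and has $d-1$ linearly independent periods.*

*Proof.* By Lemma 15, $\sum_{e\in E}(T^{Me})^jT^ef=A_1f$ for all $j\ge0$. Hence
$$\sum_{e\in E}Q(T^{Me})\,T^ef=Q(1)A_1f$$
for every polynomial $Q$ whose coefficients are linear combinations of translations. Fix $e\in E$ and take $Q(X)=(X-1)\prod_{e'\ne e}(X-T^{Me'})$. We get
$$\Delta_{Me}\prod_{e'\in E\setminus\{e\}}\Delta_{M(e-e')}\,f=0.\tag{7}$$

Suppose that a bounded function $g$ is annihilated by $\Delta_{v_1}\cdots\Delta_{v_k}$. Then $\Delta_{v_2}\cdots\Delta_{v_k}g$ is fixed by $P_{v_1}$, so $g-P_{v_1}g$ is annihilated by $\Delta_{v_2}\cdots\Delta_{v_k}$. By induction, $g$ is a sum of bounded functions with periods $v_1,\ldots,v_k$, respectively. The summands are obtained from $g$ by operators that commute with translations, so they inherit all periods and annihilators of $g$. For $d=2$, this and (7) complete the proof.

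For the cubic grid, apply this decomposition successively to (7) with $e=e_1,e_2,e_3$. Each resulting summand has three periods. The $i$th of them has a nonzero $i$th coordinate and at most two nonzero coordinates. Three such vectors cannot all be parallel. ∎

After collecting summands, we have pairwise non-proportional primitive integer linear forms $\ell_1,\ldots,\ell_q$, with kernels $H_i\subset\mathbb Z^d$, such that $g_i$ is invariant under $MH_i$. Fix $w_i\in\mathbb Z^d$ with $\ell_i(w_i)=1$.

We will use the following observation twice. Let $h_1,\ldots,h_q$ be functions to an abelian group with zero sum, where $h_i$ is invariant under $MH_i$. Then, for some multiple $M'$ of $M$,
$$\Delta_{M'w_i}^{\,q}h_i=0\quad\text{for all }i.\tag{8}$$
Indeed, choose $M'$ so that for all $j\ne i$ there is $v_{ij}\in MH_j$ with $\ell_i(v_{ij})=M'$. The operator $\Delta_{v_{ij}}$ annihilates $h_j$. On functions invariant under $MH_i$ it acts as $\Delta_{M'w_i}$, because $v_{ij}-M'w_i\in MH_i$. Applying $\prod_{j\ne i}\Delta_{v_{ij}}$ to the sum, we get (8).

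**Lemma 17.** *After replacing $f$ by another color-valued solution of (6), we may assume that all $g_i$ take values in $\mathbb Z^n$.*

*Proof.* Apply (8) to the functions $g_i\bmod1$, and replace $M$ by $M'$. By Newton's interpolation formula, on each coset of $M\mathbb Z^d$ each coordinate of $g_i(x)$ is congruent modulo $1$ to a polynomial $\sum_{k<q}c_k\ell_i(x)^k$ with real coefficients.

Altogether there are finitely many coefficients. Choose $C\ge1$ and real numbers $\gamma_j$, rationally independent together with $1$, such that all the coefficients lie in $\frac1C\mathbb Z+\sum_j\gamma_j\mathbb Z$.

Put $r=1+MCm$. Every nontrivial integer combination of the numbers $\gamma_jr^k$, $1\le k<q$, is a non-constant polynomial in $m$ with an irrational leading coefficient. By Weyl's theorem [19], these numbers are jointly equidistributed modulo $1$. So there is a sequence of such $r$ along which all of them tend to $0$ modulo $1$.

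Pass to a subsequence along which all the bounded functions $g_i(rx)$ converge pointwise. By Lemma 15, the sum of the limits is a color-valued solution of (6). We denote it and the limits by $f$ and $g_i$ again. Each new $g_i$ is still invariant under $MH_i$.

The node $rx$ lies in the same coset of $M\mathbb Z^d$ as $x$, and $c_kr^k$ tends to a rational number modulo $1$ for $k\ge1$. So each new $g_i$ is periodic modulo $1$. Replace each $g_i$ by its integer part. Add the sum of the fractional parts, which is periodic and integer-valued, to $g_1$, and enlarge $M$. ∎

**Lemma 18.** *After one more replacement of $f$, there are periodic sets $Y_1,\ldots,Y_q$ partitioning $\mathbb Z^d$ such that $f_i=f\cdot1_{Y_i}$ is invariant under $MH_i$.*

*Proof.* Choose a nonzero $v_i\in MH_i$ outside all $H_j$, $j\ne i$. Let $\Lambda$ be a subgroup of finite index contained in all the groups $MH_j+\mathbb Zv_i$, $j\ne i$.

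The function $(g_1,\ldots,g_q)$ takes finitely many values. By Birkhoff's recurrence theorem, we can replace it by a limit of its $\Lambda$-translates that is uniformly recurrent. This means that each finite fragment recurs under a set of $\Lambda$-translations with bounded gaps. For $j\ne i$, the function $P_{v_i}g_j$ is invariant under $MH_j+\mathbb Zv_i$. Hence $P_{v_i}f-g_i$ is invariant under $\Lambda$.

Let $Y$ be a coset of $\Lambda$. We show that $f-g_i$ is constant on $Y$ for some $i$. This is clear if all $g_i$ are constant on $Y$. So suppose that $g_i$ is not, and let $c$ be the value of $P_{v_i}f-g_i$ on $Y$.

On $Y$, the function $g_i+c=P_{v_i}f$ takes values in the simplex whose vertices are the colors. Any two of these values differ by an integer vector. Two distinct points of the simplex with an integer difference are both vertices. So $g_i(x)+c$ is a color for every $x\in Y$.

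Put $X=\{x\in Y:f(x)\ne g_i(x)+c\}$. For $x\in Y$, the Banach limit of the colors $f(x+jv_i)$ is the single color $g_i(x)+c$. Hence the indicator of the set of $j$ with $f(x+jv_i)\ne g_i(x)+c$ has Banach limit $0$. Since $g_i$ has period $v_i$, we get $P_{v_i}1_X=0$ on every line $x+\mathbb Zv_i$ that meets $Y$. On the other lines this holds trivially.

If $X$ were nonempty, then by uniform recurrence finitely many translates of $X$ would cover $\mathbb Z^d$. Applying $P_{v_i}$ would give $1\le0$. So $f=g_i+c$ on $Y$.

Assign each coset to one such $i$, let $Y_i$ be the union of the cosets assigned to $i$, and enlarge $M$ so that $M\mathbb Z^d\subseteq\Lambda$. ∎

*Proof of Theorem 1.* Put $h_i=A_1f_i-f_iS$. These functions have zero sum, and $h_i$ is invariant under $MH_i$. By (8), $h_i$ is a polynomial along each progression with difference $M'w_i$. Being bounded, it is constant along it. After enlarging $M$, all $h_i$ and all $Y_i$ are invariant under $M\mathbb Z^d$, and $M>2|\ell_i(e)|$ for all $i$ and $e\in E$.

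Fix $i$, and cut $\mathbb Z^d$ into the slabs $jM\le\ell_i(x)<(j+1)M$. They are translates of each other by multiples of $Mw_i$. Since $f_i$ is invariant under $MH_i$, there are finitely many possibilities for its restriction to a slab. So two slabs, with numbers $j<j'$, have the same content.

Let $f_i'$ agree with $f_i$ on the slabs $j,\ldots,j'-1$ and have period $(j'-j)Mw_i$. Then $f'_i$ is periodic, takes colors as values on $Y_i$, and vanishes outside $Y_i$. It also agrees with $f_i$ on the slab $j'$.

A node and its neighbors lie within two consecutive slabs. A multiple of the period therefore moves them into the slabs $j,\ldots,j'$. Hence $A_1f_i'-f_i'S=h_i$ everywhere.

The sum $f_1'+\cdots+f_q'$ is periodic and color-valued, and it satisfies (6). ∎

## 5. The remaining dimensions

Our results leave open the dimensions $4\le d\le19$, and $4\le d\le55$ for coverings.

In any dimension, the proof of Lemma 16 splits a perfect coloring of $G(\mathbb Z^d)$ into bounded summands with at least $\lceil d/2\rceil$ independent periods. The rest of Section 4 needs $d-1$ periods, and these two numbers agree only for $d=2,3$. The loss is real. For an arbitrary function $\phi:\mathbb Z^2\to\mathbb F_2$, the coloring
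$$\phi(x_1+x_2,\ x_3+x_4)+x_1+x_3\pmod 2$$
of $G(\mathbb Z^4)$ is perfect, since every node has four neighbors of each color. The functions $z_\varphi$ of Section 3 exploit the same freedom.

**Question.** What is the least $d$ for which some quotient matrix of $G(\mathbb Z^d)$ belongs to no periodic perfect coloring? By Theorems 1 and 2, it lies between $4$ and $20$.
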